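\documentclass[amsmath,amssymb,reprint,aps,prl]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Steering a few-body reaction into a single quantum state using a nonreciprocal Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Feshbach resonance can shift the flux of three-body recombination between families of molecular spin states. Here, we determine the limit of such control and show how to exceed it. We prove that in any static magnetic field a product channel $f$ receives at threshold at most the fraction $(1+|S_{ff}|)/2$ of the flux, where $S_{ff}$ is its elastic atom-molecule scattering matrix element. The bound is sharp and extends to all energies and to families of channels. It follows from reciprocity, which we break with a driven Feshbach resonance whose couplings form a closed loop. At one value of the complex loop amplitude the new molecule never meets the third atom. In the zero-range limit the entire flux then enters one molecular level, selected by the drive frequency, however easily that level is quenched. We give the rate and the product fraction in closed form. The residual flux is quadratic in the range of the forces, whereas it is at least linear for every reciprocal scheme.
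\end{abstract}

\maketitle

Three colliding ultracold atoms can form a molecule in many different quantum states, and these states can now be detected individually \cite{Wolf2017,Haze2022}. Complete control of this reaction would mean choosing one state and obtaining no other.

Feshbach resonances have provided the first steps. Haze \textit{et al.} \cite{Haze2025} used the 155~G resonance of $^{85}$Rb to move a large part of the flux into a second spin family, where it is shared among many levels. They also suggested using the resonance as the beam splitter of an interferometer. Dorer \textit{et al.} \cite{Dorer2025} then transferred flux between two product levels at an avoided crossing. Near a narrow resonance, theory predicts that recombination favors the Feshbach molecule \cite{Petrov2004,Wang2011}, in competition with relaxation of the closed-channel molecule by the third atom \cite{Pricoupenko2019}. Interference control is further developed for two-body collisions \cite{Devolder2021,Son2022,Zhang2026,Wang2026}, where time-reversal symmetry can be used to protect it \cite{Devolder2024}.

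Here, we show that in recombination the same symmetry is an obstacle. We first prove an upper bound on product fractions which covers Feshbach resonances, Efimov resonances, avoided crossings and any combination of them. We then construct an interferometer that is not subject to the bound and that directs the whole reaction into a chosen level. The bound is an exact theorem. The interferometer is solved in a low-energy expansion, whose remainder we estimate by power counting. All results are analytic.

We assume that the incoming spin state is the only open three-atom continuum and that the total orbital angular momentum $J$ is conserved, as in the model of Ref.~\cite{Haze2025}. We call a scheme \emph{reciprocal} if its scattering matrix is symmetric, $S=S^{\mathsf T}$. This holds in every static uniform magnetic field. It also holds for driven systems whose rotating-frame Hamiltonian can be made real.

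At given energy and $J$, the incoming flux separates into orthogonal eigenchannels, each with its own total reaction probability $w$. Let $\mathcal F$ be any set of product channels, and let $\sigma$ be the operator norm of the block of $S$ that describes atom-molecule scattering from $\mathcal F$ to $\mathcal F$. \emph{For every reciprocal scheme and every eigenchannel, the fraction of reactions that end in $\mathcal F$ obeys}
\begin{equation}
P_{\mathcal F}\le\frac{1+\sigma}{1+\sqrt{1-w}} .
\label{bound}
\end{equation}
The proof is given in Methods. It needs no model of the short-range forces, and it also applies where the scattering length diverges. A thermal product fraction is a weighted average of the left side and is bounded by the same average of the right side.

At threshold only $J=0$ contributes and $w\to0$. A molecular level, together with the spin state of the departing atom, is then a single channel $f$, and
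\begin{equation}
P_f\le\tfrac12\,(1+|S_{ff}|).
\label{ceiling}
\end{equation}
A molecule that is quenched in every close collision, $S_{ff}=0$, can thus receive at most half of the flux. At any energy, $P_f=1$ is possible only if the molecule cannot be quenched at all. A whole spin family can have $\sigma\approx1$, because relaxation within the family does not reduce $\sigma$. The bound therefore permits strong steering between families, as observed in Ref.~\cite{Haze2025}, while it restricts steering into single states.

Universal theory at large positive scattering length provides a check \cite{Braaten2006}. There the rates into the Feshbach molecule and into all deeper states are in the ratio $(\sin^2\Phi+\sinh^2\eta):\sinh\eta\cosh\eta$, and $|S_{ff}|=e^{-2\eta}$. Here $\Phi$ is the Efimov phase, $\eta$ is the inelasticity parameter, and terms of order $e^{-2\pi s_0}\approx0.002$ are neglected. The largest fraction is $(1+e^{-2\eta})/2$, which saturates Eq.~(\ref{ceiling}). For the $^{85}$Rb value $\eta=0.057$ \cite{Wild2012} it is about 95\%.

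Equation~(\ref{ceiling}) has a simple interpretation. A reciprocal reaction launches the molecule towards the third atom and away from it with equal strength, and the inward wave is partly quenched. The underlying relation is that of Watson's theorem \cite{Watson1954}, and bounds of the form (\ref{ceiling}) are known for the emission of optical resonators \cite{Wang2013,Zhou2016}. In waveguide quantum optics, one-sided emission is obtained from couplings with a relative phase \cite{Ramos2016}. We apply this idea to the reaction coordinate.

Our scheme uses identical bosons with two hyperfine states $\ket\alpha$ and $\ket\beta$. We set $\hbar$, $k_B$ and the atomic mass to one. A resonant radio-frequency (rf) field creates the dressed states $\ket1=(\ket\alpha+\ket\beta)/\sqrt2$ and $\ket2=(\ket\beta-\ket\alpha)/\sqrt2$. The gas is in $\ket1$, and $\ket2$ lies higher by $\Delta=\kappa^2$. Collisions excite $\ket2$ virtually, an effect that has been used to generate elastic three-body forces \cite{Petrov2014,Hammond2022}. With a broad magnetic Feshbach resonance, one of the three scattering lengths is tuned such that
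\begin{equation}
a_{\alpha\alpha}+a_{\beta\beta}=2a_{\alpha\beta},\qquad
a\equiv\tfrac14(a_{\beta\beta}-a_{\alpha\alpha})\ne0 .
\label{tuning}
\end{equation}
A single collision then excites one atom with amplitude $a$, but not both atoms.

The target $f$ can be any long-lived molecular level that can be driven from the $s$-wave pairs $\alpha\alpha$ and $\beta\beta$. Two phase-locked microwave or Raman drives, separated by twice the rf frequency, make it the closed channel of an induced Feshbach resonance \cite{Fedichev1996,Papoular2010}. In the rotating frame,
\begin{align}
H_c&=\tfrac12\int \hat f^\dagger\left[(h-g)\psi_\alpha^2+(h+g)\psi_\beta^2\right]+\text{h.c.}\nonumber\\
&=\int \hat f^\dagger\left[g\,\psi_1\psi_2+\tfrac h2(\psi_1^2+\psi_2^2)\right]+\text{h.c.}
\label{Hc}
\end{align}
We take $g$ real and define the resonance length $R^*=4\pi/g^2$. The small complex number $h$ is set by the imbalance and the relative phase of the drives. We assume that the drives couple no other states and that photon recoil and two-body inelastic collisions are negligible.

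The drive frequency places the level at a small energy $3k^2/4<\Delta$ below the $11$ threshold, whatever its true binding energy. Two atoms alone cannot form the molecule, but three can, with recoil momentum $k$. We take $\kappa\sim k$ and $kr_0\ll1$, where $r_0$ is the largest of the van der Waals length and the moduli of the scattering lengths. The two paths $11\to f$ and $11\to12\to f$ form a closed loop \cite{Buckle1986}. The phase of $h/ga$ cannot be removed by redefining the states, and reciprocity is broken unless this ratio is real.

We first consider zero collision energy and $kR^*\gg1$. Without the short-range atom-molecule interaction, the amplitude to find the molecule at a distance $\rho$ from the third atom is (see Methods)
\begin{gather}
\phi(\rho)=\phi_\infty+t_0\,\frac{e^{ik\rho}-e^{-\kappa\rho}}{\rho},\label{phi}\\
\phi_\infty=\frac{4(h+2g\kappa a)}{3k^2},\qquad t_0=\frac{8ga}{3(\kappa^2+k^2)} .\nonumber
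\end{gather}
The constant $\phi_\infty$ is the closed-channel admixture of an isolated pair. It corresponds to the quantity tuned in Ref.~\cite{Haze2025}, but it now has an adjustable phase. The second term describes molecules formed in the reaction. Both terms contribute to quenching, through the single number
\begin{equation}
\zeta\equiv\frac{\phi(0)}{2ikt_0}
=\frac12-\frac{i}{2k}\left[\kappa+\Big(1+\frac{\kappa^2}{k^2}\Big)\Big(\kappa+\frac{h}{2ga}\Big)\right].
\label{zeta}
\end{equation}
Including a zero-range atom-molecule interaction of arbitrary strength and inelasticity, we obtain
\begin{equation}
P_f=\frac{|1-\zeta+S_{ff}\zeta|^2}{|1-\zeta+S_{ff}\zeta|^2+(1-|S_{ff}|^2)|\zeta|^2}.
\label{P}
\end{equation}
Thus $\zeta$ is the amplitude launched inwards and $1-\zeta$ is the amplitude launched outwards.

For real $h$ we have $|\zeta|=|1-\zeta|$. Writing $S_{ff}=|S_{ff}|e^{2i\delta}$, the best real setting is $\zeta=e^{-i\delta}/(2\cos\delta)$ for $\cos\delta\neq0$. It reaches the bound (\ref{ceiling}) exactly. For complex $h$ the inward amplitude can be removed. \emph{At the dark point}
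\begin{equation}
h=-2ga\left(\kappa+\frac{k^2}{\kappa-ik}\right)
\label{dark}
\end{equation}
\emph{we have $\zeta=0$ and $P_f=1$ for every value of $S_{ff}$.} The reaction continues with the rate coefficient
\begin{equation}
L_3(f)=\frac{768\pi^2\,a^2k}{R^*(\kappa^2+k^2)^2},
\label{rate}
\end{equation}
where $L_3(f)n^3/3$ is the number of molecules formed per unit time and volume in a thermal gas of density $n$. One complex condition closes all relaxation channels at once, because they are all fed by $\phi(0)$. Neither Eq.~(\ref{dark}) nor Eq.~(\ref{rate}) contains a short-range three-body parameter. The dark point persists at finite $kR^*$, with a shifted value of $h$ (see Methods).

Several levels $f_j$ can be addressed together, each with its own pair of drives set to its own dark point. At weak coupling they do not affect each other, and the rates (\ref{rate}) are proportional to $g_j^2$. Any prescribed product distribution over these levels can therefore be set by the drive intensities.

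The broken reciprocity has a direct signature. Replacing $h$ by $h^*$ maps $\zeta$ to $1-\zeta^*$. This leaves the denominator of Eq.~(\ref{P}), and hence the total recombination rate, unchanged. At the dark point, however, it lowers $P_f$ from $1$ to $|S_{ff}|^2$.

A finite range and a finite temperature $T\ll\Delta$ leave a small flux into other products. With $h$ optimized, the leading term of each kind is (see Supplemental Materials)
\begin{equation}
1-P_f\simeq\frac{L_{3,\rm bg}}{L_3(f)}+c\,(1-|S_{ff}|^2)\Big(\frac{T}{\Delta}\Big)^2 ,
\label{error}
\end{equation}
where $c=1313/1728\approx0.76$ for $\kappa=k$. Here $L_{3,\rm bg}\sim r_0^4$ is the ordinary recombination coefficient without the molecular drives. For $a\sim r_0$ and fixed $kR^*$, the first term is of order $(kr_0)^2$.

For comparison, let $-b$ be the imaginary part of the atom-molecule scattering length, with $b\sim r_0$ for a typical excited molecule. Then $|S_{ff}|\simeq1-2kb$, and Eq.~(\ref{ceiling}) forces every reciprocal scheme for this product to lose at least the fraction $kb$, to leading order. The loop phase removes this entire linear term.

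To indicate the scales, we take the mass of Rb and the illustrative values $a=30\,a_0$, $b=100\,a_0$, $k^{-1}=\kappa^{-1}=2000\,a_0$ and $R^*=10^4a_0$. Then $\Delta=0.51\,\mu$K and $L_3(f)=8\times10^{-27}\,$cm$^6$/s. With an assumed $L_{3,\rm bg}=4\times10^{-29}\,$cm$^6$/s and $T=25\,$nK, the two terms of Eq.~(\ref{error}) are 0.5\% and 0.03\%. The reciprocal minimum is about 5\%. These numbers are not a prediction for a particular species, which would require its coupling strengths and higher-order coefficients. In particular, the large background scattering length of $^{85}$Rb would call for a much colder gas than that of Ref.~\cite{Haze2025}. All fractions refer to nascent products, before collisions with further atoms.

In summary, reciprocity sets a sharp limit on the steering of three-body recombination by static fields, and it forbids the exclusive production of any molecule that can be quenched. A Feshbach admixture with a controlled phase lifts this limit. It extends reaction control from partial steering between spin families to asymptotically complete steering into a chosen level or a chosen distribution of levels.

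The proof of Eq.~(\ref{bound}) does not depend on the number of particles, so the bound also applies to bimolecular reactions. It is most restrictive when the reaction probability per collision is small. Such reactions are natural further candidates for control by a loop phase.

\section{Methods}

\subsection{Proof of the reciprocity bound}

A magnetic field along $z$ is reversed both by time reversal and by the reflection $y\to-y$. Their product is an antiunitary symmetry with square $+1$ that preserves all projection quantum numbers. The channel functions can be chosen invariant under it. The coupled equations are then real and $S=S^{\mathsf T}$. Together with unitarity this gives $SS^*=1$, so that
\begin{equation}
\Theta v=Sv^*
\end{equation}
defines an antiunitary map with $\Theta^2=1$.

We first construct the eigenchannels. Let $R$ be the block of $S$ within the three-atom continuum, and let $M$ be the block leading from it to the products. At given $J$ there are finitely many product channels, so $M^\dagger M=1-R^\dagger R$ has finite rank. Consider its eigenspace with eigenvalue $w>0$ and put $r=\sqrt{1-w}$.

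Since $R=R^{\mathsf T}$, the antilinear map $Ce=-(Re)^*$ satisfies $C^2=R^\dagger R$. It therefore preserves this eigenspace. If $r>0$, then $C/r$ is an antiunitary involution on the eigenspace and has an orthonormal basis of fixed vectors. These are the eigenchannels. They satisfy $Re=-re^*$, which for $r=0$ holds in any basis. Hence
\begin{equation}
Se=-re^*+t,\qquad t=Me,\qquad \|t\|^2=1-r^2 .
\end{equation}

Now define $v=e^*+Se=(1-r)e^*+t$. Then
\begin{equation}
\Theta v=Se+SS^*e^*=v,\qquad \|v\|^2=2(1-r).
\end{equation}
Let $u$ be the projection of $t$ onto $\mathcal F$. It is also the projection of $v$, so $\langle u,v\rangle=\|u\|^2$. Antiunitarity gives $\langle\Theta u,v\rangle=\langle\Theta u,\Theta v\rangle=\|u\|^2$. Furthermore,
\begin{equation}
\|u+\Theta u\|^2=2\|u\|^2+2\,\mathrm{Re}\,(u^\dagger Su^*)\le2(1+\sigma)\|u\|^2 .
\end{equation}
The Cauchy-Schwarz inequality yields
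\begin{equation}
4\|u\|^4=|\langle u+\Theta u,v\rangle|^2\le4(1+\sigma)(1-r)\|u\|^2 .
\end{equation}
Thus $P_{\mathcal F}=\|u\|^2/(1-r^2)\le(1+\sigma)/(1+r)$, which is Eq.~(\ref{bound}). A thermal gas populates all incoming channels of the same energy equally, so its rates can be summed in the eigenchannel basis.

The bound is nontrivial for $\sigma<r$, and it is then sharp. Order three channels as (incoming, $f$, other) and take the symmetric unitary matrix $S=1-nn^{\mathsf T}$ with
\begin{equation}
n=\big(\sqrt{1-r},\ \sqrt{1+\sigma},\ \sqrt{r-\sigma}\big)^{\mathsf T}.
\end{equation}
It has $w=1-r^2$, $|S_{ff}|=\sigma$ and $P_f=(1+\sigma)/(1+r)$.

Finally, suppose that $P_f=1$ for a single channel. Equation~(\ref{bound}) then requires $\sigma\ge r$. Let $Q$ be the probability that a collision in channel $f$ leads to another product. By symmetry of $S$, its breakup probability is at least $w$. Unitarity gives $\sigma^2\le1-w-Q=r^2-Q$, and therefore $Q=0$.

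\subsection{Model calculations}

Atoms in the dressed states $s=1,2$ have energies $\epsilon_1=0$ and $\epsilon_2=\Delta$. The bare molecule has mass 2 and detuning $\nu$. In addition to Eq.~(\ref{Hc}), each pair at separation $\bm x$ interacts through $4\pi\hat a\,\delta(\bm x)$. The operator $\hat a$ is diagonal in the bare spin basis, with values $a_{\alpha\alpha}$, $a_{\alpha\beta}$ and $a_{\beta\beta}$. Thus
\begin{align}
\langle12|\hat a\ket{11}&=a,\nonumber\\
\langle22|\hat a\ket{11}&=\tfrac14(a_{\alpha\alpha}+a_{\beta\beta}-2a_{\alpha\beta})=0,
\label{elements}
\end{align}
and we write $a_{11}=\langle11|\hat a\ket{11}$. As usual for zero-range couplings, the value of a function $\Psi$ at $x=0$ means its regular part, $\partial_x(x\Psi)|_{x=0}$.

With spin indices summed, the three-body state is
\begin{equation*}
\Big[\tfrac1{\sqrt6}\!\int\!\Psi_{ss's''}\psi_s^\dagger\psi_{s'}^\dagger\psi_{s''}^\dagger
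+\sqrt{\tfrac32}\!\int\!\phi_s(\bm\rho)\hat f^\dagger(\bm R)\psi_s^\dagger(\bm R+\bm\rho)\Big]\ket0 ,
\end{equation*}
where $\Psi$ is symmetric. Leaving out the atom-molecule interaction for now, the Schr\"odinger equation reads
\begin{gather}
(H_0-E)\Psi=-\sum_{\rm pairs}\delta(\bm x)\left[4\pi\hat a\Psi+\tfrac12G^*\!\otimes\phi(\bm\rho)\right],\label{atoms}\\
\left(-\tfrac34\nabla^2+\nu+\epsilon_{s''}-E\right)\phi_{s''}=-G_{ss'}\Psi_{ss's''}\big|_{x=0}.\label{mol}
\end{gather}
Here $H_0$ is the free three-atom Hamiltonian, $G_{12}=G_{21}=g$ and $G_{11}=G_{22}=h$.

We set $E=0$ and keep all orders in $g$. We expand to first order in $k\hat a$ and $h/g$, both of which are $O(kr_0)$. At zeroth order $\Psi=\ket{111}$ and $\phi_s=0$. The coupling $g$ conserves the number of molecules plus atoms in state 2. By Eq.~(\ref{elements}), the perturbation raises this number from zero to at most one. Hence $\phi_2=0$ at first order, and we write $\phi=\phi_1$, with Fourier transform $\tilde\phi$.

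Using $\int_p=\int d^3p/(2\pi)^3$ and $\kappa_p=(\kappa^2+3p^2/4)^{1/2}$, the solution of Eq.~(\ref{atoms}) is
\begin{align}
\Psi={}&\ket{111}-\sum_{\rm pairs}\Big[\frac{a_{11}}{x}\ket{111}\nonumber\\
&+(\ket{121}+\ket{211})\int_p\Lambda(\bm p)\,e^{i\bm p\cdot\bm\rho}\,\frac{e^{-\kappa_px}}{x}\Big].
\end{align}
In each term the first two spin labels refer to the pair, and
\begin{equation}
\Lambda(\bm p)=(2\pi)^3a\,\delta(\bm p)+\frac{g}{8\pi}\tilde\phi(\bm p).
\end{equation}

The right side of Eq.~(\ref{mol}) is $-h-2g\Psi_{121}|_{x=0}$. Two pairs contribute to $\Psi_{121}$. In momentum space, the pair at contact gives $\kappa_p\Lambda(\bm p)$. The pair formed by the excited atom and the third atom gives $-4\pi\int_qK(\bm p,\bm q)\Lambda(\bm q)$, where
\begin{equation}
K(\bm p,\bm q)=(\kappa^2+p^2+q^2+\bm p\cdot\bm q)^{-1}.
\end{equation}
We obtain an integral equation of the type used in Ref.~\cite{Petrov2004},
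\begin{multline}
D(p)\tilde\phi(\bm p)-g^2\!\int_qK(\bm p,\bm q)\tilde\phi(\bm q)\\
=-(2\pi)^3(h+2g\kappa a)\,\delta(\bm p)+\frac{8\pi ga}{\kappa^2+p^2},
\label{stm}
\end{multline}
with $D(p)=\nu+3p^2/4+\kappa_p/R^*$. The recoil momentum is defined by $D(k)=0$, so that
\begin{equation}
D(p)=\tfrac34(p^2-k^2)\left[1+\frac1{R^*(\kappa_p+\kappa_k)}\right].
\label{D}
\end{equation}
The product is the dressed molecule. It contains the bare level with weight $[1+1/(2R^*\kappa_k)]^{-1}$ and, for large $kR^*$, turns into that level when the drives are switched off slowly.

\subsection{Product fraction and rate}

For $kR^*\gg1$ we drop the integral in Eq.~(\ref{stm}) and replace the bracket in Eq.~(\ref{D}) by one. In position space this gives
\begin{equation}
-\tfrac34(\nabla^2+k^2)\phi=-(h+2g\kappa a)+2ga\,\frac{e^{-\kappa\rho}}{\rho}.
\label{helm}
\end{equation}
Equation~(\ref{phi}) is the solution that is regular at the origin and has no incoming molecular wave. It has $\phi(0)=\phi_\infty+(\kappa+ik)t_0$, which yields Eq.~(\ref{zeta}).

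We now include the atom-molecule interaction. The channel with the atom in state 2 is closed and has no source. The interaction therefore acts as a complex boundary condition on $\phi$, fixing the ratio of its $1/\rho$ and constant terms at the origin. By the definition of $S_{ff}$, this condition is satisfied by
\begin{equation}
\zeta t_0\,\frac{S_{ff}e^{ik\rho}-e^{-ik\rho}}{\rho}.
\label{local}
\end{equation}
Add $\zeta t_0(S_{ff}-1)e^{ik\rho}/\rho$ to Eq.~(\ref{phi}). The sum has the singular term $\zeta t_0(S_{ff}-1)/\rho$ and the constant term $ik\zeta t_0(S_{ff}+1)$, exactly as in Eq.~(\ref{local}). It is thus the required solution.

Its outgoing amplitude is $t=t_0(1-\zeta+S_{ff}\zeta)$. The flux absorbed at the origin equals that of Eq.~(\ref{local}). In units where the outgoing flux is $|t|^2$, it is $(1-|S_{ff}|^2)|\zeta t_0|^2$. This proves Eq.~(\ref{P}), and $\zeta=0$ gives Eq.~(\ref{dark}).

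The relative velocity of the products is $3k/2$, and the normalization of the state supplies a factor $3/2$. The outgoing flux is therefore $9\pi k|t|^2$. The density of triples is $n^3/6$, and a thermal Bose gas has the bunching factor $3!$. Hence
\begin{equation}
L_3(f)=27\pi k|t|^2 ,
\end{equation}
which is Eq.~(\ref{rate}) for $t=t_0$.

As a check, consider an ordinary narrow resonance in a one-component gas with scattering length $a$. The same calculation applies with $\kappa=0$, $g^2=8\pi/R^*$ and $3k^2/4=1/(aR^*)$. It gives $L_3/3=192\sqrt3\,\pi^2\sqrt{a^7R^*}$, the leading term of Eq.~(16) in Ref.~\cite{Petrov2004}.

\subsection{Dark point at finite coupling}

The outgoing solution of the full Eq.~(\ref{stm}) is
\begin{equation}
\tilde\phi=(2\pi)^3\phi_\infty\delta(\bm p)+(8\pi ga+g^2\phi_\infty)\frac{W(p)}{D(p)-i0},
\end{equation}
where now $\phi_\infty=-(h+2g\kappa a)/D(0)$ and
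\begin{equation}
W(p)=\frac1{\kappa^2+p^2}+g^2\!\int_q\frac{K(\bm p,\bm q)W(q)}{D(q)-i0}.
\label{W}
\end{equation}
The function $W$ does not depend on $h$.

To solve Eq.~(\ref{W}), use the norm $\sup_p(\kappa^2+p^2)(|W|+k|W'|)$ on radial functions. Since $p^2+q^2+\bm p\cdot\bm q\ge(p^2+q^2)/2$, the kernel and its first two derivatives are bounded by constant multiples of $(\kappa^2+p^2)^{-1}$, uniformly in $\bm q$. The factor $W/D$ decays as $q^{-4}$. Its only singularity is the simple pole at $q=k$, whose contribution is controlled by the derivative in the norm. The integral operator is thus bounded, with norm at most $C_0/(kR^*)$, where $C_0$ depends only on $\kappa/k$. For $kR^*>C_0$ the iteration converges, and
\begin{equation}
X\equiv\int_p\frac{W(p)}{D(p)-i0}=\frac{1+O(1/kR^*)}{3\pi(\kappa-ik)} .
\end{equation}
For all sufficiently large $kR^*$ we then have $W(k)\ne0$ and $1+g^2X\ne0$.

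The amplitude at contact is $\phi(0)=\phi_\infty+(8\pi ga+g^2\phi_\infty)X$. It vanishes exactly for
\begin{equation}
h=-2g\kappa a+\frac{8\pi ga\,D(0)X}{1+g^2X},
\end{equation}
which reduces to Eq.~(\ref{dark}) at weak coupling. A contact interaction does not act on a regular function that vanishes at the origin. This solution is therefore valid for every atom-molecule scattering length, and no flux is absorbed. The outgoing amplitude is proportional to $gaW(k)/(1+g^2X)$ and is nonzero.

\section{Supplemental Materials}

\subsection{Finite-range corrections}

We use the standard power counting of the zero-range expansion, with $a\sim r_0$, $\kappa\sim k$ and $kR^*$ fixed. We assume that there is no other near-threshold resonance and that the range parameter of the magnetic resonance is at most of order $r_0$. Products other than $f$ then form only when all three atoms are within a distance of order $r_0$. The rate from each component of the state is its squared amplitude there, multiplied by a coefficient of order $r_0^4$ for three atoms or $r_0$ for an atom and a molecule.

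The three-atom component enters this region as $\ket{111}$, with drive-induced corrections of relative order $kr_0$. Its rate coefficient is thus $L_{3,\rm bg}$ to leading order. Since $L_3(f)\sim g^2r_0^2/k^3$,
\begin{equation}
L_{3,\rm bg}/L_3(f)=O\!\left(kR^*\,k^2r_0^2\right).
\end{equation}

At the dark point the molecular component is $\phi\simeq-\tfrac43ga\rho$ near the origin, which is $O(gr_0^2)$ at $\rho\sim r_0$. Second-order terms add sources of size $gr_0^2/\rho^2$ to Eq.~(\ref{mol}) for $r_0\lesssim\rho\lesssim1/k$. Integrating them against the Green function gives amplitudes $O(gr_0^2|\ln kr_0|)$ in both $\phi_1$ and $\phi_2$. The resulting loss, relative to $L_3(f)$, is $O(k^3r_0^3\ln^2kr_0)$. Interference with the three-atom contribution is at most twice the geometric mean of the two and is also of higher order. This gives the first term of Eq.~(\ref{error}).

If Eq.~(\ref{tuning}) is met only approximately, with $\langle22|\hat a\ket{11}=a'$, then $\phi_2(0)=O(ga'/k)$. This adds a relative loss of order $kr_0(a'/a)^2$.

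\subsection{Temperature dependence of $P_f$}

We work at weak coupling. The incoming state is a symmetrized plane wave with center-of-mass momenta $\bm p_1,\bm p_2,\bm p_3$ and energy $E=\sum_ip_i^2/2$, normalized to one at the origin. When atom $i$ is the spectator, the pair has energy $q_i^2=E-3p_i^2/4$. Define
\begin{equation}
\lambda_i=\sqrt{\kappa^2-q_i^2},\quad k_E^2=k^2+\tfrac43E,\quad y=\frac{h}{2ga}.
\end{equation}
The same two pairs contribute as in Methods, and Eq.~(\ref{helm}) becomes
\begin{multline}
-\tfrac34(\nabla^2+k_E^2)\phi=\frac{2ga}{3}\sum_i\Big[e^{-i\bm p_i\cdot\bm\rho/2}\,\frac{e^{-\lambda_i\rho}}{\rho}\\
-(y+\lambda_i)\,e^{i\bm p_i\cdot\bm\rho}\Big].
\end{multline}
Integration against $e^{ik_E\rho}/4\pi\rho$ gives $\phi(0)=\tfrac83gaF$, with
\begin{equation}
F=\frac13\sum_i\left[\frac{y+\lambda_i}{k_E^2-p_i^2}+\frac2{p_i}\arctan\frac{p_i}{2(\lambda_i-ik_E)}\right].
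\end{equation}

The averages of $p_i^2$ and $q_i^2$ over $i$ are $2E/3$ and $E/2$. To first order, $F$ therefore depends on the total energy alone, $F=F_0+F_1E+O(E^2)$. With $z=\kappa-ik$ we have $F_0=(y+\kappa)/k^2+1/z$. At $F_0=0$,
\begin{equation}
F_1=-\frac1{4\kappa k^2}+\frac2{3k^2z}+\frac1{z^2}\Big(\frac1{4\kappa}+\frac{2i}{3k}\Big)-\frac1{18z^3}.
\end{equation}

The thermal weight $E^2e^{-E/T}$ has mean $3T$ and variance $3T^2$. The optimal drive thus satisfies $F_0=-3TF_1$ and gives $\langle|F|^2\rangle=3T^2|F_1|^2$ to leading order. The relative loss is $(1-|S_{ff}|^2)\langle|\zeta|^2\rangle$, with $\zeta=(\kappa^2+k^2)F/(2ik)$. This is the second term of Eq.~(\ref{error}), with
\begin{equation}
c=\frac{3\kappa^4(\kappa^2+k^2)^2}{4k^2}\,|F_1|^2 .
\end{equation}
For $\kappa=k$ one finds $k^3F_1=(-17+32i)/72$ and $c=1313/1728$.

Equation~(\ref{error}) omits atoms that are really present in state 2. A $12$ pair has a molecular admixture of order $g/k^2$, so a density $n_2$ of such atoms adds a relative loss of order $(n_2/n)\,b/(ka^2)$. In equilibrium $n_2/n=e^{-\Delta/T}$, which is negligible in the example above. The preparation of the dressed gas must keep this term small as well.

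\end{document}
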